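\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\Dl}{\Delta}
\newcommand{\Ds}{\Delta^{\mathrm{sep}}}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\Lb}{\overline L}
\newcommand{\ind}{\mathbf 1}
\newcommand{\OU}{\mu_{\mathrm{OU}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}

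\begin{document}

\title[Sine--Gordon multi-solitons: a short proof]
{A short proof of concentration and fluctuations of the sine--Gordon measure around multi-solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Seong, Shen and Sosoe on the sine--Gordon measure of topological degree $Q$ in the joint low-temperature and infinite-volume limit. A typical field consists of $|Q|$ well-separated solitons, it has Ornstein--Uhlenbeck fluctuations, and its soliton centers are asymptotically uniform order statistics. Concentration and the absence of collisions follow from one exponential moment bound, obtained by interpolating the field with classical solutions. The two limit theorems follow from one density formula, in which the Gaussian normalization factorizes over the solitons.
\end{abstract}

\maketitle
\tableofcontents

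\section{Introduction}

\subsection{Motivation and outline of the proof}

The sine--Gordon action on the line is
\[
E(\phi)=\int_\R\Big(\frac12|\phi'|^2+V(\phi)\Big)dx,\qquad V(z)=1-\cos z .
\]
A field of finite action has an integer degree $Q=(\phi(\infty)-\phi(-\infty))/2\pi$. In degree one, the action is minimized by the translates of the kink $m(x)=4\arctan(e^x)$, and $E(m)=8$. In degree $Q\ge2$ the infimum $8Q$ is not attained, because kinks repel each other. Seong, Shen and Sosoe \cite{SSS} showed that the Gibbs measure of degree $Q$ at temperature $\eps$ on a long interval $[-L,L]$ has a simple description all the same. We begin with an informal version of their result, which Theorems \ref{THM:1}, \ref{THM:2} and \ref{THM:3} make precise.

\begin{theorem}
Let $Q\ge1$, $L=\eps^{-\frac12+\eta}$ and $\eps\to0$.
\begin{itemize}
\item[(1)] A typical field has the form
\[
\phi\approx\sum_{j=1}^Qm(\cdot-\xi_j)+\sqrt\eps\cdot\textup{Ornstein--Uhlenbeck},\qquad
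\xi_{j+1}-\xi_j\ge\big|\log(\eps\log\tfrac1\eps)\big| .
\]
\item[(2)] The centers are asymptotically distributed as $Q$ independent uniform points of $[-L,L]$, listed in increasing order. Thus each has a rescaled Beta law, and their means divide the interval into $Q+1$ equal parts.
\end{itemize}
\end{theorem}

The proof in \cite{SSS} uses the Bou\'e--Dupuis formula, a many-body expansion of the interaction energy, a disintegration formula involving the Weingarten map, pointwise bounds on Green functions, and chaining. The proof given here needs none of these. It rests on three observations.

\begin{itemize}
\item[(i)] On an interval of length at most one the action is strictly convex. The field is therefore a piecewise classical solution $\psi$ plus small Brownian bridges. Bogomolny's identity bounds the integral over $\psi$ by a product of one-dimensional Gaussian integrals. This gives $E(\psi)-8Q\lesssim\eps L$, with exponential tails (Proposition \ref{PROP:moment}).

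\item[(ii)] Cut $\psi$ into $Q$ pieces of degree one. Each piece is close to a kink by Gronwall's inequality. A piece reaches the vacuum exactly at the cuts, whereas a kink has an exponential tail, so every center must be far from the cuts. This excludes collisions with no computation of the interaction energy (Lemma \ref{LEM:stab}).

\item[(iii)] In the Cameron--Martin space of the Ornstein--Uhlenbeck measure, each soliton contributes a trace class operator, and the operators of two different solitons have a small product. This one fact gives coercivity, the factorization of the partition function, and the limit of the covariance (Lemma \ref{LEM:Gauss}).
\end{itemize}

\subsection{Main results}

We fix $Q\ge1$. Negative degrees follow by the reflection $x\mapsto-x$, which turns kinks into antikinks. We also fix $0<\eta<\frac14$ and use the scales of \cite{SSS}:
\[
L=\eps^{-\frac12+\eta},\qquad R=\eps^{-\frac12+2\eta},\qquad \Lb=L-R-1,\qquad d_\eps=\big|\log(\eps\log\tfrac1\eps)\big| .
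\]
Let $I=[-L,L]$, and let $\Omega$ be the set of continuous functions on $\R$ that equal $0$ on $(-\infty,-L]$ and $2\pi Q$ on $[L,\infty)$. Let $\mu$ be the law on $\Omega$ of $\frac{\pi Q}{L}(x+L)+\sqrt\eps\,v(x)$, where $v$ is a standard Brownian bridge on $I$ vanishing at $\pm L$. The sine--Gordon measure is the probability measure
\[
\rho(d\phi)=\rho^Q_\eps(d\phi)\ \propto\ \exp\Big\{-\frac1\eps\int_IV(\phi)\,dx\Big\}\,\mu(d\phi).
\]
For $\xi_1\le\dots\le\xi_Q$ put $m_\xi=\sum_jm(\cdot-\xi_j)$. These functions form the multi-soliton manifold $\M_Q$. Those with $\xi_{j+1}-\xi_j<d$ for some $j<Q$ form the collision manifold $\M_Q^{<d}$. Distances are taken in $L^2(\R)$.

\begin{theorem}\label{THM:1}
There are $c,C>0$ such that, for small $\eps$ and all $\dl,d>0$,
\begin{align}
\rho\{\dist(\phi,\M_Q)\ge\dl\}&\le\exp\big\{CL-c\min(\dl^2,1)/\eps\big\},\label{ldp1}\\
\rho\{\dist(\phi,\M_Q^{<d})<1\}&\le\exp\big\{CL-ce^{-d}/\eps\big\}.\label{ldp2}
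\end{align}
In particular, $\limsup_{\eps\to0}\eps\log\rho(\cdot)$ is at most $-c\min(\dl^2,1)$ for the first event and at most $-ce^{-d}$ for the second.
\end{theorem}

For the other two theorems we need the projection of \cite{SSS}. Let $m^\eps$ be a smooth nondecreasing function that equals $m$ on $[-R,R]$, $0$ on $(-\infty,-R-1]$, and $2\pi$ on $[R+1,\infty)$. As for any standard cutoff, we assume that its first two derivatives are $O(e^{-R})$ outside $[-R,R]$. Put $m^\eps_\xi=\sum_jm^\eps(\cdot-\xi_j)$ and
\[
\Dl=\{-\Lb\le\xi_1\le\dots\le\xi_Q\le\Lb\},\qquad
\Dl^{\ge d}=\{\xi\in\Dl:\xi_{j+1}-\xi_j\ge d\text{ for }1\le j<Q\}.
\]
Let $\dl_*$ be a small fixed radius. More generally, $\dl_*$ may depend on $\eps$, provided that
\begin{equation}\label{radius}
C_0\sqrt{\eps L}\le\dl_*\le\dl_0
\end{equation}
for a large constant $C_0$ and a small constant $\dl_0$. Let $\pi^\eps(\phi)$ be a point of $\{m^\eps_\xi:\xi\in\Dl^{\ge d_\eps}\}$ nearest to $\phi$ if the distance is less than $\dl_*$, and let $\pi^\eps(\phi)=0$ otherwise. Let $\OU$ be the centered Gaussian measure with covariance $(1-\partial_x^2)^{-1}(x,y)=\frac12e^{-|x-y|}$.

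\begin{theorem}\label{THM:2}
Let $F$ be bounded and continuous on $C(\R)$, with the topology of locally uniform convergence. Then
\[
\lim_{\eps\to0}\int F\big(\eps^{-\frac12}(\phi-\pi^\eps(\phi))\big)\rho(d\phi)=\int F\,d\OU .
\]
\end{theorem}

We say that $\phi$ has centers $\xi\in\Dl^{\ge d_\eps}$, and write $\pi^T(\phi)=\xi$, if
\begin{equation}\label{centers}
\phi=m^\eps_\xi+u,\qquad\|u\|_{L^2}<\dl_*,\qquad u\perp\partial_{\xi_j}m^\eps_\xi\text{ in $L^2$ for all }j .
\end{equation}
We shall see that $\xi$ is then unique and that $\pi^\eps(\phi)=m^\eps_\xi$. A field without centers belongs to no event $\{\pi^T\in A\}$ and contributes zero to expectations of $\pi^T$. Put $\Ds=\Dl^{\ge(1+\eta)\log(1/\eps)}$.

\begin{theorem}\label{THM:3}
There are $\kappa,C>0$ such that the following holds for small $\eps$.
\begin{itemize}
\item[(i)] For every measurable $A\subset\Dl$,
\begin{equation}\label{joint}
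(1-C\eps^\kappa)\frac{|A\cap\Ds|}{|\Dl|}\le\rho\{\pi^T\in A\}\le(1+C\eps^\kappa)\frac{|A|}{|\Dl|}.
\end{equation}
Consequently
\[
\rho\{\pi^T\in A\}=\frac{|A|}{|\Dl|}\,(1+O(\eps^\kappa))
\]
whenever $A\subset\Ds$ or $|A|/|\Dl|\ge1/R$. For arbitrary $A$ this holds up to an additive error $O(\eps^\kappa)$. In particular, $\phi$ has centers with probability $1-O(\eps^\kappa)$.

\item[(ii)] Let
\[
f_j(x)=\frac{Q!}{(2\Lb)^Q}\,\frac{(x+\Lb)^{j-1}}{(j-1)!}\,\frac{(\Lb-x)^{Q-j}}{(Q-j)!},
\]
and let $B\subset[-\Lb,\Lb]$ be measurable. Then
\[
\rho\{\pi^T_j\in B\}=(1+O(\eps^\kappa))\int_Bf_j\,dx
\]
whenever $B\subset[-\Lb+R,\Lb-R]$ or $\int_Bf_j\ge1/R$. For arbitrary $B$ this holds up to an additive error $O(\eps^\kappa)$.

\item[(iii)] If $2j\ne Q+1$, then
\[
\E_\rho[\pi^T_j]=\Big(-\Lb+\frac{2\Lb j}{Q+1}\Big)(1+O(\eps^\kappa)).
\]
If $2j=Q+1$, the expectation is $O(\eps^\kappa L)$, and it vanishes if $m^\eps-\pi$ is odd.
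\end{itemize}
\end{theorem}

\begin{remark}
These are Theorems 1.2, 1.4 and 1.6 of \cite{SSS}. The bound \eqref{ldp2} is stronger than the one stated there, where the neighborhood of $\M_Q^{<d}$ has radius of order $e^{-d/2}$. In two places the statements of \cite{SSS} cannot hold literally, and we have adjusted them.
\begin{itemize}
\item[(a)] The rate in \eqref{ldp1} is written there as $c\dl^2$ for all $\dl$. The true rate is bounded as $\dl\to\infty$; see Remark \ref{REM:large}.
\item[(b)] The relative errors in Theorem \ref{THM:3} are written there for all $A$ and $B$. For $Q\ge2$, the set $A=\Dl\setminus\Dl^{\ge d_\eps}$ has positive volume, but it has probability zero by the definition of the centers. The same is true of $B=[-\Lb,-\Lb+d_\eps)$ for $j=2$. For $Q=1$ we have $\Ds=\Dl$, and there is no restriction.
\end{itemize}
The lower bound on the radius in \eqref{radius} is also necessary, up to the constant; see Remark \ref{REM:radius}.
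\end{remark}

\subsection{Related literature}

\subsubsection{The sine--Gordon measure}
The results, and the plan of a concentration estimate followed by a Gaussian expansion in normal coordinates, are due to Seong--Shen--Sosoe \cite{SSS}. We also borrow two elementary devices from them: cutting a field at the levels $2\pi j$, as in their Lemma 3.7, and the inequality \eqref{add}, from the proof of their Lemma 3.4. No result of \cite{SSS} is assumed.

\subsubsection{Double-well potentials}
Weber \cite{Web} proved concentration around a single Allen--Cahn interface by discretizing the measure. Our Proposition \ref{PROP:moment} is a discretization argument too, but it keeps the mesh of order one and interpolates by classical solutions. These play the role of the geodesic polygons used by Andersson--Driver \cite{AD} for Wiener measure on a manifold. Bertini--Brassesco--Butt\`a \cite{BBB} found the law of the interface on intervals of logarithmic length. Otto--Weber--Westdickenberg \cite{OWW} showed that it is uniform on longer intervals, up to exponential length. On the exponential scale, Poisson statistics of transitions were obtained by Bertini--Butt\`a--Di Ges\`u \cite{BBD} and by Shapiro \cite{Sha}.

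\subsubsection{Laplace's method and collective coordinates}
Laplace's method around a manifold of minimizers was developed by Ellis--Rosen \cite{ER}. Our change of coordinates is the Faddeev--Popov procedure for collective coordinates \cite{GS}, justified in the same way as the Kac--Rice formula. The factorization of the fluctuation determinant over distant solitons is the familiar premise of the dilute instanton gas \cite[Chapter 7]{Col}, and Lemma \ref{LEM:Gauss} proves the version that we need. The first-order form of the action goes back to Bogomolny \cite{Bog}. For deterministic energy estimates near chains of kinks and antikinks, see Jendrej--Lawrie \cite{JL}.

\section{Notation and preliminaries}

\subsection{Notation}
Throughout, $\eps$ is small. The constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $Q$, $\eta$ and the constant in the cutoff. The exponent $\kappa=\kappa(\eta)>0$ may decrease from line to line. We write $\jb{\cdot,\cdot}$ and $\|\cdot\|_p$ for the inner product of $L^2(\R)$ and the norm of $L^p(\R)$. Bridges on $I$ are extended by zero, and $|\xi|=\max_j|\xi_j|$. The kink satisfies
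\[
m'=2\sin\tfrac m2=2\sech,\qquad\cos\tfrac m2=-\tanh,\qquad m''=\sin m,\qquad V(m)=2\sech^2,\qquad\|m'\|_2^2=8 .
\]
Moreover $m(-x)=2\pi-m(x)$, and $\pi e^x\le m(x)\le4e^x$ for $x\le0$.

\subsection{The Cameron--Martin formula}
We use the unnormalized integral
\[
Z[F]=e^{-\frac{\pi^2Q^2}{\eps L}}\int F(\phi)\,e^{-\frac1\eps\int V(\phi)}\mu(d\phi),
\]
so that $\E_\rho F=Z[F]/Z[1]$. Here $\pi^2Q^2/L$ is the kinetic energy of the mean of $\mu$. If $\psi\in\Omega$ is $C^2$ on $I$, the Cameron--Martin theorem gives
\begin{equation}\label{CM}
Z[F]=e^{-E(\psi)/\eps}\,\E\Big[F(\psi+\sqrt\eps v)\,e^{-\Lambda(v)-S(v)}\Big],
\end{equation}
where $v$ is the standard bridge on $I$ and
\[
\Lambda(v)=\frac1{\sqrt\eps}\int_I(-\psi''+\sin\psi)v,\qquad
S(v)=\frac1\eps\int_I\Big(V(\psi+\sqrt\eps v)-V(\psi)-\sqrt\eps\,v\sin\psi\Big).
\]
By Taylor's formula,
\begin{equation}\label{Taylor}
|S(v)|\le\frac12\|v\|_2^2,\qquad
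S(v)=\frac12\|v\|_2^2-\frac12\int V(\psi)v^2+\Theta(v),\qquad|\Theta(v)|\le\frac{\sqrt\eps}6\|v\|_3^3 .
\end{equation}
The symmetry $v\mapsto-v$ allows us to replace $e^{-\Lambda}$ by $\cosh\Lambda\ge1$ in the integral of an even function. Since $\E e^{-\frac12\|v\|_2^2}=(2L/\sinh2L)^{1/2}\ge e^{-L}$, we obtain
\begin{equation}\label{lower}
Z\big[\ind_{\{\|\phi-\psi\|_2<1\}}\big]\ge e^{-E(\psi)/\eps}\big(e^{-L}-e^{-\frac1{2\eps}}\big)\ge e^{-E(\psi)/\eps-2L}.
\end{equation}

\subsection{Two standard inequalities}
Let $v$ be a centered Gaussian vector in a separable Banach space, and suppose that every linear functional of norm one has variance at most $\sigma^2$. Then \cite[Theorem 7.1]{Led}
\begin{equation}\label{Borell}
\mathbb P\big(\|v\|>\E\|v\|+t\big)\le e^{-t^2/2\sigma^2},\qquad t>0 .
\end{equation}
The Fredholm determinant is multiplicative, and for trace class operators $A,B$ \cite[Chapter 3]{Sim}
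\begin{equation}\label{det}
|\det(1+A)-\det(1+B)|\le\|A-B\|_{\tr}\,e^{1+\|A\|_{\tr}+\|B\|_{\tr}}.
\end{equation}

\section{Structure of fields with nearly minimal energy}

Let $b(z)=2|\sin\frac z2|$. This function is $1$-Lipschitz, $\frac12b^2=V$, and $\int_0^{2\pi}b=8$. Expanding the square gives Bogomolny's identity: for $\psi\in\Omega$ of finite action,
\begin{equation}\label{Bog}
D(\psi):=E(\psi)-8Q=\frac12\|\psi'-b(\psi)\|_2^2\ge0 .
\end{equation}
We treat the approach of a soliton to $\pm L$ as a collision with its mirror image. Accordingly, for $\xi\in\R^Q$ we set
\[
\xi_0=-2L-\xi_1,\qquad\xi_{Q+1}=2L-\xi_Q,\qquad\gap(\xi)=\min_{0\le j\le Q}(\xi_{j+1}-\xi_j).
\]

\begin{lemma}\label{LEM:stab}
If $\psi\in\Omega$ and $D(\psi)\le\frac1{10}$, then there are $-L<\xi_1<\dots<\xi_Q<L$ such that
\[
\|\psi-m_\xi\|_2^2+e^{-\gap(\xi)}\lesssim D(\psi).
\]
\end{lemma}

\begin{proof}
Let $\tau_0=-L$ and $\tau_Q=L$. For $0<j<Q$, let $\tau_j$ be the first point at which $\psi=2\pi j$. Let $\psi_j$ equal $\psi-2\pi(j-1)$ on $[\tau_{j-1},\tau_j]$, $0$ to the left of this interval, and $2\pi$ to the right. Then $\psi=\sum\psi_j$ and $E(\psi)=\sum E(\psi_j)$. Put $r_j=\psi_j'-2\sin(\psi_j/2)$. Expanding the square again gives $E(\psi_j)=8+\frac12\|r_j\|_2^2$, so
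\[
\sum_j\|r_j\|_2^2=2D(\psi)\le\tfrac15 .
\]

Choose $\xi_j\in(\tau_{j-1},\tau_j)$ with $\psi_j(\xi_j)=\pi$, and put $u=\psi_j(\cdot+\xi_j)-m$ and $r=r_j(\cdot+\xi_j)$. Then $u(0)=0$ and $u'=2\sin\frac{m+u}2-2\sin\frac m2+r$. By Taylor's formula,
\[
|u'+u\tanh x|\le\tfrac14u^2+|r| .
\]
For $x\ge0$, as long as $|u|\le1$, we thus have $|u|'\le(\frac14-\tanh x)|u|+|r|$, and hence
\begin{equation}\label{Gron}
|u(x)|\le\int_0^xe^{\frac{x-y}4}\frac{\cosh y}{\cosh x}|r(y)|\,dy\le2\int_0^xe^{-\frac34(x-y)}|r(y)|\,dy\le2\|r\|_2<1 .
\end{equation}
By continuity, \eqref{Gron} holds for all $x\ge0$. The same argument applies to $u(-x)$. Young's convolution inequality gives $\|u\|_2\lesssim\|r_j\|_2$, and summing over $j$ gives $\|\psi-m_\xi\|_2^2\lesssim D(\psi)$.

Finally, we evaluate the bound $|u|\le2\|r_j\|_2$ at the two cuts, where $\psi_j$ equals $0$ and $2\pi$. This gives
\[
e^{-(\xi_j-\tau_{j-1})}+e^{-(\tau_j-\xi_j)}\lesssim\sqrt{D(\psi)},\qquad1\le j\le Q .
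\]
Each difference $\xi_{j+1}-\xi_j$, $0\le j\le Q$, is a sum of two such distances. Hence $e^{-\gap(\xi)}\lesssim D(\psi)$.
\end{proof}

\begin{lemma}\label{LEM:sep}
There is $s_0=s_0(Q)$ such that, for nondecreasing $\xi,\zeta\in\R^Q$, the bound $\|m_\xi-m_\zeta\|_2<\pi$ implies $|\xi-\zeta|<s_0$.
\end{lemma}

\begin{proof}
Choose $s>0$ with $2Qm(-s)\le\pi$, and let $s_0=2s+1$. Suppose, say, that $\zeta_j\ge\xi_j+s_0$. On the interval $[\xi_j+s,\xi_j+s+1]$ we have $m_\xi\ge2\pi j-Qm(-s)$ and $m_\zeta\le2\pi(j-1)+Qm(-s)$. Thus $m_\xi-m_\zeta\ge\pi$ on an interval of length one.
\end{proof}

\section{Geometry near the multi-soliton manifold}

\subsection{Approximate multi-solitons}
We work on a parameter set that is large enough to carry almost all of the measure:
\[
\U=\big\{\xi\in\R^Q:\gap(\xi)>\tfrac{1+\eta}2\log\tfrac1\eps\big\}.
\]
It is open and convex, and $\Dl^{\ge d_\eps}\subset\U\subset\{-L<\xi_1<\dots<\xi_Q<L\}$. For $\xi\in\U\setminus\Dl$, the profile $m^\eps_\xi$ may violate the boundary conditions. We therefore define $M_\xi\in\Omega$ by
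\[
M_\xi=m^\eps_\xi-h_\xi\ \text{ on }I,\qquad h_\xi''=h_\xi,\quad h_\xi(-L)=m^\eps_\xi(-L),\quad h_\xi(L)=m^\eps_\xi(L)-2\pi Q .
\]
The tangent vectors are $t_j=t_j(\xi)=-\partial_{\xi_j}M_\xi$. For $\xi\in\Dl$, both $h_\xi$ and $\nabla_\xi h_\xi$ vanish, so that $M_\xi=m^\eps_\xi$ and $t_j=-\partial_{\xi_j}m^\eps_\xi$. The size of the interactions is measured by
\[
\omega(\xi)=(1+\gap(\xi))e^{-\gap(\xi)}+e^{-R},\qquad\omega\lesssim\eps^{\frac12+\frac\eta3}\ \text{ on }\U .
\]

\begin{lemma}\label{LEM:app}
The following bounds hold uniformly in $\xi\in\U$.
\begin{itemize}
\item[(i)] We have $\|\partial_{\xi_i}t_j\|_2\lesssim1$ and, for $p=1,2$,
\[
\|M_\xi-m_\xi\|_p+\|t_j-m'(\cdot-\xi_j)\|_p\lesssim e^{-\gap(\xi)/2}+e^{-R}\lesssim\eps^{\frac14}.
\]
\item[(ii)] We have
\[
\|-M_\xi''+\sin M_\xi\|_{L^1(I)}+\Big\|V(M_\xi)-\sum_j2\sech^2(\cdot-\xi_j)\Big\|_1\lesssim\omega(\xi).
\]
\item[(iii)] If in addition $\xi\in\Dl$, then $D(M_\xi)\lesssim\omega(\xi)$.
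\end{itemize}
\end{lemma}

\begin{proof}
The function $h_\xi$ is a combination of $\sinh(L\mp x)/\sinh2L\le e^{-(L\pm x)}$. The two coefficients, together with their first two $\xi$-derivatives, are $O(e^{-(L+\xi_1)})$ and $O(e^{-(L-\xi_Q)})$. Therefore
\begin{equation}\label{mirror}
|h_\xi|+|\nabla_\xi h_\xi|+|\nabla^2_\xi h_\xi|\lesssim e^{-|x-\xi_0|}+e^{-|x-\xi_{Q+1}|}\quad\text{on }I .
\end{equation}
All of $\xi_0,\dots,\xi_{Q+1}$ are at distance at least $\gap(\xi)/2$ from $\pm L$. So the $L^p$ norms of \eqref{mirror} on $I$, and of the tails of the kinks outside $I$, are $O(e^{-\gap(\xi)/2})$. Replacing $m^\eps$ by $m$ costs $O(e^{-R})$. This proves (i).

Let $f=\sin$ or $f=V$. From $f(a+a')-f(a)-f(a')=\int_0^a\int_0^{a'}f''(s+t)\,ds\,dt$ and induction,
\begin{equation}\label{add}
\Big|f\Big(\sum_ia_i\Big)-\sum_if(a_i)\Big|\le\sum_{i<j}|a_i||a_j| .
\end{equation}
We apply this to $-h_\xi(x)$ and the $Q$ numbers $m^\eps(x-\xi_j)-2\pi\ind_{\{x>\xi_j\}}=O(e^{-|x-\xi_j|})$. For $0\le i<j\le Q+1$,
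\begin{equation}\label{conv}
\int_\R e^{-|x-\xi_i|-|x-\xi_j|}dx=(1+\xi_j-\xi_i)e^{-(\xi_j-\xi_i)}\le\omega .
\end{equation}
Also $\int_Ih_\xi^2\lesssim\omega$. Hence, up to errors $O(\omega)$ in $L^1(I)$,
\[
\sin M_\xi=\sum_j\sin m(\cdot-\xi_j)-h_\xi=M_\xi'',\qquad V(M_\xi)=\sum_jV(m(\cdot-\xi_j)).
\]
Outside $I$ we have $V(M_\xi)=0$ and $\int_{I^c}\sech^2(\cdot-\xi_j)\lesssim\omega$. This proves (ii). For (iii) we have $h_\xi=0$. The potential energy is given by (ii), and the cross terms of the kinetic energy are bounded by \eqref{conv}.
\end{proof}

\subsection{Normal coordinates}
For $\phi\in\Omega$, let
\[
g(\xi,\phi)=\nabla_\xi\tfrac12\|\phi-M_\xi\|_2^2=\big(\jb{\phi-M_\xi,t_j(\xi)}\big)_{j=1}^Q,\qquad
\U_\phi=\{\xi\in\U:\|\phi-M_\xi\|_2<\dl_0\}.
\]

\begin{lemma}\label{LEM:coord}
If $\dl_0\le\frac1{32}$ is small enough, the following holds for every $\phi\in\Omega$.
\begin{itemize}
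\item[(i)] The map $g(\cdot,\phi)$ is injective on $\U_\phi$. There $J:=\det(\frac18\nabla_\xi g)$ lies in $[\frac12,2]$ and satisfies
\[
J=1+O(\eps^\kappa+\|\phi-M_\xi\|_2).
\]
\item[(ii)] Suppose that $\zeta\in\U_\phi$ and $\{\xi:|\xi-\zeta|\le s_0\}\subset\U$. Then $\xi\mapsto\|\phi-M_\xi\|_2$ has a unique minimizer on $\U$, which is the only zero of $g(\cdot,\phi)$ in $\U_\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\partial_{\xi_j}g_i=\jb{t_j,t_i}+\jb{\phi-M_\xi,\partial_{\xi_j}t_i}$. By Lemma \ref{LEM:app}(i) and \eqref{conv}, the first term is $8\dl_{ij}+O(\eps^\kappa)$ and the second is $O(\|\phi-M_\xi\|_2)$. This gives the claims about $J$.

Let $\xi,\zeta\in\U_\phi$. Then $\|m_\xi-m_\zeta\|_2<\pi$, so $|\xi-\zeta|<s_0$ by Lemma \ref{LEM:sep}. Write
\begin{align*}
g_i(\xi,\phi)-g_i(\zeta,\phi)&=\sum_jA_{ij}(\xi_j-\zeta_j)+\jb{\phi-M_\zeta,t_i(\xi)-t_i(\zeta)},\\
A_{ij}&=\int_0^1\jb{t_j(\xi+s(\zeta-\xi)),t_i(\xi)}\,ds .
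\end{align*}
Since $m'>0$ and $|\xi-\zeta|<s_0$, the diagonal entries of $A$ are at least $c>0$. The other entries are $O(\eps^\kappa)$, and the last term of the first line is $O(\dl_0|\xi-\zeta|)$. Injectivity follows if $\dl_0$ is small.

In (ii), the compact cube $\{|\xi-\zeta|\le s_0\}$ contains $\U_\phi$. The minimum over $\U$ is therefore attained, and every minimizer lies in $\U_\phi$. Since $\U$ is open, a minimizer is a zero of $g$, and (i) applies.
\end{proof}

Define the tube
\[
\T=\{\phi\in\Omega:\ g(\xi,\phi)=0\text{ and }\|\phi-M_\xi\|_2<\dl_*\text{ for some }\xi\in\U\}.
\]
By Lemma \ref{LEM:coord}(i) this point $\xi=\xi(\phi)$ is unique. By the implicit function theorem, $\T$ is open and $\xi(\cdot)$ is continuous. Comparing with \eqref{centers}, we see that $\phi$ has centers exactly when $\phi\in\T$ and $\xi(\phi)\in\Dl^{\ge d_\eps}$. In that case Lemma \ref{LEM:coord}(ii), with $\zeta=\xi(\phi)$, gives
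\begin{equation}\label{same}
\pi^T(\phi)=\xi(\phi),\qquad\pi^\eps(\phi)=M_{\xi(\phi)} .
\end{equation}

\section{Gaussian measures on the normal spaces}

Let $\gamma$ be $\OU$ conditioned on $v(-L)=v(L)=0$. On $I$, this is the law of the standard bridge reweighted by $e^{-\frac12\|v\|_2^2}$, because both have as covariance the Dirichlet Green function of $1-\partial_x^2$. For $\xi\in\U$, let $p_\xi$ be the density at $0$ of the vector $(\jb{v,t_j})_{j=1}^Q$ under $\gamma$, and let $\gamma_\xi$ be $\gamma$ conditioned on this vector being $0$. Put
\[
N_\xi=\int e^{\frac12\int V(M_\xi)v^2}\gamma_\xi(dv),\qquad\nu_\xi(dv)=N_\xi^{-1}e^{\frac12\int V(M_\xi)v^2}\gamma_\xi(dv).
\]

\begin{lemma}\label{LEM:Gauss}
There is an absolute constant $c_0>0$ such that, uniformly in $\xi\in\U$:
\begin{itemize}
\item[(i)] $p_\xi N_\xi=c_0^Q(1+O(\eps^\kappa))$.
\item[(ii)] The measure $\nu_\xi$ is centered Gaussian. As a quadratic form, its covariance is at most $4$ times that of $\OU$.
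\item[(iii)] If $y$ is at distance at least $\log\frac1\eps$ from $-L,\xi_1,\dots,\xi_Q,L$, then for all $x$
\[
\E_{\nu_\xi}[v(x)v(y)]=\tfrac12e^{-|x-y|}+O(\eps^\kappa).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The Cameron--Martin space of $\OU$ is $H=H^1(\R)$, with $(u,w)_H=\int(u'w'+uw)$. The functions $k_x=\frac12e^{-|\cdot-x|}$ satisfy $(u,k_x)_H=u(x)$. For a finite signed measure $f$, define the vector $k_f=\int k_x\,f(dx)$ and the operator $K_f=\int k_x\otimes k_x\,f(dx)$. Then $(u,k_f)_H=\int u\,df$ and $(K_fu,u)_H=\int u^2\,df$. Since $(k_x,k_y)_H=\frac12e^{-|x-y|}$, the triangle inequality gives
\begin{equation}\label{loc}
\begin{gathered}
\|k_f\|_H+\|K_f\|_{\tr}\lesssim|f|(\R),\\
|(k_f,k_{\tilde f})_H|+\|K_fk_{\tilde f}\|_H+\|K_fK_{\tilde f}\|_{\tr}\lesssim\iint e^{-|x-y|}|f|(dx)|\tilde f|(dy).
\end{gathered}
\end{equation}
In this proof, $\simeq$ means equality up to $O(\eps^\kappa)$ in trace norm.

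\smallskip
\emph{Step 1: one soliton.}
For $1\le j\le Q$, let $P_j$ be the orthogonal projection in $H$ onto $k_{m'(\cdot-\xi_j)}$, and put
\[
K_j=K_{2\sech^2(\cdot-\xi_j)},\qquad B_j=(1-P_j)K_j(1-P_j).
\]
We claim that $0\le B_j\le\frac23$. On $L^2(\R)$, the operator $A=\partial_x+\tanh$ satisfies
\[
A^*A=-\partial_x^2+1-2\sech^2,\qquad AA^*=-\partial_x^2+1,\qquad\ker A=\R\,m' .
\]
As $A^*A$ and $AA^*$ have the same spectrum away from $0$, we get $A^*A\ge1$ on the orthogonal complement of $m'$. Thus $\jb{u,m'}=0$ implies
\[
\|u\|_H^2-2\int\sech^2u^2\ge\|u\|_2^2\ge\int\sech^2u^2,
\]
that is, $2\int\sech^2u^2\le\frac23\|u\|_H^2$. This proves the claim. By translation invariance, $\det(1-B_j)$ is a positive absolute constant $c_1$.

\smallskip
\emph{Step 2: several solitons.}
Let $P_0$ and $P_{Q+1}$ be the projections onto $k_{-L}$ and $k_L$. The points $-L,\xi_1,\dots,\xi_Q,L$ are at least $\frac14\log\frac1\eps$ apart, so \eqref{loc} gives
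\begin{equation}\label{orth}
P_iP_j\simeq0,\qquad P_iK_j\simeq0,\qquad K_iK_j\simeq0,\qquad\text{and hence}\qquad B_iB_j\simeq0\qquad(i\ne j).
\end{equation}
The $Q+2$ constraints defining $\gamma_\xi$ are represented by the vectors $k_{-L},k_{t_1},\dots,k_{t_Q},k_L$. By Lemma \ref{LEM:app}(i), $k_{t_j}$ is within $O(\eps^\kappa)$ of $k_{m'(\cdot-\xi_j)}$. So the Gram matrix of these vectors is $\operatorname{diag}(\frac12,c_2,\dots,c_2,\frac12)+O(\eps^\kappa)$, where $c_2=\|k_{m'}\|_H^2$. If $\Pi$ is the projection onto their orthogonal complement, it follows that
\[
p_\xi=(2\pi c_2)^{-Q/2}(1+O(\eps^\kappa)),\qquad\Pi\simeq1-\sum_{j=0}^{Q+1}P_j .
\]
Lemma \ref{LEM:app}(ii) gives $K_{V(M_\xi)}\simeq\sum_jK_j$. By \eqref{orth}, the nonnegative operator $B=\Pi K_{V(M_\xi)}\Pi$ therefore satisfies
\[
B\simeq\sum_jB_j,\qquad B^2\simeq\sum_jB_j^2\le\frac23\sum_jB_j,\qquad1-B\simeq\prod_j(1-B_j).
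\]
The first two relations give $\|B\|^2\le\frac23\|B\|+O(\eps^\kappa)$, so $\|B\|\le\frac34$. The third relation and \eqref{det} give $\det(1-B)=c_1^Q+O(\eps^\kappa)$.

\smallskip
\emph{Step 3: conclusion.}
Let $(u_n)$ be an orthonormal basis of the range of $\Pi$ with $Bu_n=\lambda_nu_n$. Under $\gamma_\xi$ we can write $v=\sum z_nu_n$ with independent standard Gaussians $z_n$, and then $\int V(M_\xi)v^2=\sum\lambda_nz_n^2$. Hence $N_\xi=\det(1-B)^{-1/2}$, which proves (i). Moreover, $\nu_\xi$ is centered Gaussian with
\[
\E_{\nu_\xi}[v(x)v(y)]=\big(k_x,(1-B)^{-1}\Pi k_y\big)_H .
\]
Since $0\le(1-B)^{-1}\Pi\le4$, we get (ii). For $y$ as in (iii), \eqref{loc} shows that all $P_jk_y$ and $K_jk_y$ are $O(\eps^\kappa)$ in $H$. So are $(1-\Pi)k_y$ and $Bk_y$. Thus $(1-B)^{-1}\Pi k_y=k_y+O(\eps^\kappa)$, which proves (iii).
\end{proof}

\section{Proof of Theorem \ref{THM:1} (concentration and absence of collisions)}

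Divide $I$ by points $x_0<\dots<x_n$ into $n=\lceil2L\rceil$ cells of equal length $a\in[\frac12,1]$. Given $y=(y_1,\dots,y_{n-1})$, put $y_0=0$ and $y_n=2\pi Q$. Let $\psi_y\in\Omega$ minimize $E$ subject to $\psi_y(x_k)=y_k$ for all $k$. On each cell the action with fixed endpoints is uniformly convex, because $V''\ge-1>-\pi^2/a^2$. Hence $\psi_y$ is unique, depends continuously on $y$, and solves $\psi''=\sin\psi$ inside each cell. For $\phi\in\Omega$, take $y_k=\phi(x_k)$ and define
\[
X(\phi)=D(\psi_y)+\|\phi-\psi_y\|_2^2 .
\]

\begin{proposition}\label{PROP:moment}
We have $Z[e^{X/2\eps}]\le e^{CL-8Q/\eps}$ and $\E_\rho\,e^{X/2\eps}\le e^{CL}$.
\end{proposition}

\begin{proof}
Under $\mu$, the vector $y$ has density
\[
(4\pi\eps L)^{\frac12}\,e^{\frac{\pi^2Q^2}{\eps L}}\prod_{k=1}^n(2\pi\eps a)^{-\frac12}e^{-\frac{(y_k-y_{k-1})^2}{2\eps a}} .
\]
Given $y$, the field consists of independent bridges on the cells. We apply the Cameron--Martin formula \eqref{CM} on each cell, with $\psi=\psi_y$. The linear term $\Lambda$ vanishes, so
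\[
Z[F]=(4\pi\eps L)^{\frac12}(2\pi\eps a)^{-\frac n2}\int_{\R^{n-1}}e^{-E(\psi_y)/\eps}\,\E\big[F(\psi_y+\sqrt\eps\beta)e^{-S(\beta)}\big]dy .
\]
Here $\beta$ is a concatenation of $n$ independent standard bridges, and $|S(\beta)|\le\frac12\|\beta\|_2^2$. The sine series of the bridge gives
\[
\E e^{\|\beta\|_2^2}=\prod_{l\ge1}\Big(1-\frac{2a^2}{\pi^2l^2}\Big)^{-n/2}\le C^n .
\]
Taking $F=e^{X/2\eps}$, we obtain
\[
Z[e^{X/2\eps}]\le C^n\,e^{-8Q/\eps}\,\eps^{-\frac{n-1}2}\int_{\R^{n-1}}e^{-D(\psi_y)/2\eps}dy .
\]
Let $\Phi$ be the time-$a$ flow of $z'=b(z)$. Since $b$ is $1$-Lipschitz, Gronwall's inequality and \eqref{Bog} give
\[
\sum_{k=1}^{n-1}|y_k-\Phi(y_{k-1})|^2\le e^2\sum_{k=1}^{n-1}\Big(\int_{x_{k-1}}^{x_k}|\psi_y'-b(\psi_y)|\Big)^2\le2e^2D(\psi_y).
\]
We now integrate over $y_{n-1},y_{n-2},\dots,y_1$, in this order. Each integral is Gaussian and contributes a factor $C\sqrt\eps$. This proves the first bound.

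For the second bound, apply \eqref{lower} to $\psi=M_\xi$ with any $\xi\in\Ds$. Lemma \ref{LEM:app}(iii) gives $D(M_\xi)\le\eps$, so $Z[1]\ge e^{-8Q/\eps-3L}$.
\end{proof}

By Markov's inequality,
\begin{equation}\label{tail}
\rho\{X\ge t\}\le e^{CL-t/2\eps}\qquad\text{for all }t>0 .
\end{equation}
By Lemma \ref{LEM:stab}, if $X(\phi)\le\frac1{10}$, then there is an increasing $\xi\in\R^Q$ such that
\begin{equation}\label{near}
\|\phi-m_\xi\|_2^2+e^{-\gap(\xi)}\le C_1X(\phi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{THM:1}]
If $\dist(\phi,\M_Q)\ge\dl$, then \eqref{near} gives $X\ge\min(\frac1{10},\dl^2/C_1)$. So \eqref{ldp1} follows from \eqref{tail}.

Next, suppose that $\|\phi-m_\zeta\|_2<1$ for an ordered $\zeta$ with $\zeta_{j+1}-\zeta_j<d$. If $X\le\min(\frac1{10},1/C_1)$, then the point $\xi$ of \eqref{near} satisfies $\|m_\xi-m_\zeta\|_2<2$. Lemma \ref{LEM:sep} gives $\gap(\xi)<d+2s_0$, so $C_1X\ge e^{-d-2s_0}$. In either case $X\ge ce^{-d}$, and \eqref{ldp2} follows from \eqref{tail}.
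\end{proof}

\begin{corollary}\label{COR:tube}
If $C_0\ge6$ is large enough in \eqref{radius}, then $\rho(\T)\ge1-e^{-L}$.
\end{corollary}

\begin{proof}
By \eqref{tail}, we have $X\lesssim\eps L=\eps^{\frac12+\eta}$ with probability at least $1-e^{-L}$. The point $\xi$ of \eqref{near} then has $\gap(\xi)\ge(\frac12+\eta)\log\frac1\eps-C$, so the cube of radius $s_0$ around it lies in $\U$. By \eqref{near} and Lemma \ref{LEM:app}(i), $\|\phi-M_\xi\|_2\le C\sqrt{\eps L}<\dl_*$. The minimizer given by Lemma \ref{LEM:coord}(ii) is at least as close to $\phi$, so $\phi\in\T$.
\end{proof}

\begin{remark}\label{REM:large}
Given $\dl>0$, take a smooth $\psi\in\Omega$ made of $Q+1$ truncated kinks, a plateau of height $2\pi(Q+1)$ and length $(\dl+1)^2$, and a truncated antikink, with $E(\psi)\le8Q+17$. Elements of $\M_Q$ are bounded by $2\pi Q$, so $\dist(\psi,\M_Q)\ge\dl+1$. By \eqref{lower} and the bound $Z[1]\le e^{CL-8Q/\eps}$,
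\[
\liminf_{\eps\to0}\eps\log\rho\{\dist(\phi,\M_Q)\ge\dl\}\ge-17\qquad\text{for every }\dl>0 .
\]
Thus $\min(\dl^2,1)$ cannot be replaced by $\dl^2$ in \eqref{ldp1}.
\end{remark}

\section{The measure in normal coordinates}

For $\phi\in\T$, put $v(\phi)=\eps^{-\frac12}(\phi-M_{\xi(\phi)})$. From now on a sample $v$ of $\nu_\xi$, which vanishes at $\pm L$, is replaced by $v\ind_I$. Let $q(\xi)=e^{-D(M_\xi)/\eps}$. By \eqref{Bog} and Lemma \ref{LEM:app}(iii),
\begin{equation}\label{q}
q\le1\ \text{ on }\U,\qquad q=1+O(\eps^\kappa)\ \text{ on }\Ds .
\end{equation}
A union bound over the gaps gives
\begin{equation}\label{vol}
\frac{|\U\setminus\Ds|}{|\Dl|}\lesssim\frac RL=\eps^\eta,\qquad\frac{|\Dl\setminus\Ds|}{|\Dl|}\lesssim\frac{\log(1/\eps)}L .
\end{equation}

\begin{proposition}\label{PROP:main}
There are weights $W_\xi(v)\ge0$ with $\sup_{\xi\in\U}\int|W_\xi-1|\,d\nu_\xi\lesssim\eps^\kappa$ such that, for every bounded measurable $F$,
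\[
\int_\T F(\xi(\phi),v(\phi))\,\rho(d\phi)=\frac1{|\Dl|}\int_\U q(\xi)\int F(\xi,v)\,W_\xi(v)\,\nu_\xi(dv)\,d\xi .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: an exact formula.}
Let $G$ be bounded and continuous on $\U\times\Omega$. Assume that $G(\xi,\phi)=0$ unless $\xi$ lies in a given compact subset of $\U$ and $\|\phi-M_\xi\|_2\le\dl'$, where $\dl'<\dl_*$. Let $(\chi_s)_{s>0}$ be a smooth, compactly supported, nonnegative approximate identity on $\R^Q$. For each $\phi$, the function $G(\cdot,\phi)$ has compact support in $\U_\phi$, where $g(\cdot,\phi)$ is a diffeomorphism onto its image by Lemma \ref{LEM:coord}. Changing variables from $\xi$ to $g$ shows that
\[
\int_\U\chi_s(g(\xi,\phi))\,8^QJ\,G(\xi,\phi)\,d\xi\ \longrightarrow\ \ind_\T(\phi)\,G(\xi(\phi),\phi)\qquad(s\to0),
\]
and that the left side is bounded by $\sup|G|$.

Apply $Z$ to both sides. On the left, exchange the integrals and, for fixed $\xi$, use \eqref{CM} and \eqref{Taylor} with $\psi=M_\xi$. The factor $e^{-\frac12\|v\|_2^2}$ turns the law of the bridge into a constant multiple of $\gamma$, and $g=\sqrt\eps\,(\jb{v,t_j})_j$. The remaining factor
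\[
G\,J\,e^{-\Lambda-\Theta+\frac12\int V(M_\xi)v^2}
\]
is continuous in $v$. For fixed $\eps$ it is also bounded, because $\|v\|_2$ is bounded on the support of $G$ and $|\Theta|\le\|v\|_2^2$. The Gaussian density of $(\jb{v,t_j})_j$ is bounded uniformly in $\xi$. As $s\to0$, the factor $\chi_s(g)$ therefore replaces $\gamma$ by $\eps^{-Q/2}p_\xi\gamma_\xi$, and dominated convergence gives
\begin{equation}\label{exact}
Z\big[\ind_\T\,G(\xi(\phi),\phi)\big]=A_\eps\int_\U q(\xi)\,p_\xi N_\xi\int G(\xi,M_\xi+\sqrt\eps v)\,w_\xi(v)\,\nu_\xi(dv)\,d\xi .
\end{equation}
Here $A_\eps>0$ does not depend on $G$, and
\[
w_\xi(v)=J\,e^{-\Lambda(v)-\Theta(v)}\,\ind_{\{\sqrt\eps\|v\|_2<\dl_*\}} .
\]
Functions $G$ of the above kind determine finite measures on the open set $\{(\xi,\phi):\|\phi-M_\xi\|_2<\dl_*\}$. So \eqref{exact} holds for all bounded measurable $G$.

\smallskip
\emph{Step 2: the weight is close to one.}
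By Lemmas \ref{LEM:app}(ii) and \ref{LEM:Gauss}(ii), $\Lambda$ is a centered Gaussian variable under $\nu_\xi$, with variance $O(\omega^2/\eps)=O(\eps^{2\eta/3})$. Hence $\|e^{-\Lambda}-1\|_{L^2(\nu_\xi)}\lesssim\eps^\kappa$.

Lemma \ref{LEM:Gauss}(ii) also gives $\E_{\nu_\xi}v(x)^2\le2$, so $\E_{\nu_\xi}\|v\|_4^4\le24L$. Since $\|u\|_4\le\|u\|_H$ for $u\in H$, we may apply \eqref{Borell} in $L^4(I)$ with $\sigma^2=4$. This gives
\begin{equation}\label{L4}
\nu_\xi\{\|v\|_4>t\}\le e^{-t^2/32}\qquad\text{for }t\ge5L^{\frac14}.
\end{equation}
Let $\mathcal G=\{\|v\|_4\le5L^{1/4}\}$. On $\mathcal G$, H\"older's inequality gives $\sqrt\eps\|v\|_2<6\sqrt{\eps L}\le\dl_*$ and $|\Theta|\lesssim\sqrt\eps L=\eps^\eta$. Together with Lemma \ref{LEM:coord}(i), this shows that $w_\xi=e^{-\Lambda}(1+O(\eps^\kappa))$ on $\mathcal G$.

Off $\mathcal G$, we use $\|v\|_3^3\le\|v\|_2\|v\|_4^2$ to get $w_\xi\le2\exp\{-\Lambda+\frac{\dl_0}6\|v\|_4^2\}$. Since $\dl_0\le\frac1{32}$, the Cauchy--Schwarz inequality and \eqref{L4} give
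\[
\int_{\mathcal G^c}(w_\xi+1)\,d\nu_\xi\lesssim\Big(\int_{\mathcal G^c}e^{\|v\|_4^2/96}\,d\nu_\xi\Big)^{\frac12}\lesssim e^{-c\sqrt L}.
\]
Altogether $\int|w_\xi-1|\,d\nu_\xi\lesssim\eps^\kappa$, uniformly in $\xi\in\U$.

\smallskip
\emph{Step 3: normalization.}
By \eqref{q} and \eqref{vol}, $\int_\U q=|\Dl|(1+O(\eps^\kappa))$. Take $G=1$ in \eqref{exact}. Corollary \ref{COR:tube}, Lemma \ref{LEM:Gauss}(i) and Step 2 give $Z[1]=A_\eps c_0^Q|\Dl|(1+O(\eps^\kappa))$. The proposition follows with
\[
W_\xi=\frac{A_\eps|\Dl|\,p_\xi N_\xi}{Z[1]}\,w_\xi=(1+O(\eps^\kappa))\,w_\xi.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{THM:2}}

\begin{proof}[Proof of Theorem \ref{THM:2}]
By Proposition \ref{PROP:main}, \eqref{q} and \eqref{vol}, the event $\{\phi\in\T,\ \xi(\phi)\in\Ds\}$ has probability $1-O(\eps^\kappa)$. On this event \eqref{same} holds. Therefore
\begin{equation}\label{mix}
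\int F\big(\eps^{-\frac12}(\phi-\pi^\eps(\phi))\big)\rho(d\phi)=\frac1{|\Dl|}\int_{\Ds}\E_{\nu_\xi}[F]\,d\xi+O(\eps^\kappa\sup|F|).
\end{equation}
The points $\xi$ with $\min_j|\xi_j|<2\log\frac1\eps$ make up a vanishing fraction of $\Dl$. Take any sequence $\eps\to0$, and any points $\xi=\xi^\eps\in\Ds$ outside this set. By Lemma \ref{LEM:Gauss}(iii), the covariance of $\nu_\xi$ converges pointwise to that of $\OU$. By Lemma \ref{LEM:Gauss}(ii),
\[
\E_{\nu_\xi}|v(x)-v(y)|^2\le4(1-e^{-|x-y|})\le4|x-y|,\qquad x,y\in I .
\]
These Gaussian measures are thus tight on $C(\R)$ by Kolmogorov's criterion, and they converge weakly to $\OU$. Since the sequence was arbitrary, $\E_{\nu_\xi}[F]\to\int F\,d\OU$ uniformly over such $\xi$. The theorem follows from \eqref{mix}.
\end{proof}

\begin{remark}\label{REM:radius}
By Lemma \ref{LEM:Gauss}, the covariance of $\nu_\xi$ on $L^2(I)$ has trace $(1+o(1))L$ and norm at most $4$. So $\|v\|_2^2$ has mean $(1+o(1))L$ and variance $O(L)$. By Proposition \ref{PROP:main}, $\|\phi-\pi^\eps(\phi)\|_2^2/(\eps L)\to1$ in probability. A tube of radius $o(\sqrt{\eps L})$ therefore has vanishing probability. This is why we use the radius \eqref{radius} rather than the radius of order $\sqrt{\eps\log(1/\eps)}$ in \cite[Corollary 6.3]{SSS}.
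\end{remark}

\section{Proof of Theorem \ref{THM:3}}

\begin{proof}[Proof of Theorem \ref{THM:3}]
(i) By \eqref{same} and Proposition \ref{PROP:main}, the measure $A\mapsto\rho\{\pi^T\in A\}$ has density
\begin{equation}\label{density}
\frac{q(\xi)}{|\Dl|}\,(1+O(\eps^\kappa))\,\ind_{\Dl^{\ge d_\eps}}(\xi),
\end{equation}
with an error that is uniform in $\xi$. Now \eqref{q} gives \eqref{joint}. The other claims follow from \eqref{vol}. In particular, $|A|/|\Dl|\ge1/R$ implies $|A\setminus\Ds|/|A|\lesssim\eps^\eta\log\frac1\eps$.

(ii) The slice $\{\xi\in\Dl:\xi_j=x\}$ consists of $j-1$ ordered points in $[-\Lb,x]$ and $Q-j$ ordered points in $[x,\Lb]$. Since $|\Dl|=(2\Lb)^Q/Q!$, its volume is $|\Dl|f_j(x)$. If $|x|\le\Lb-R$, both intervals have length at least $R$. The fraction of the slice lying outside $\Ds$ is then $O(R^{-1}\log\frac1\eps)=O(\eps^\kappa)$. All the claims follow from (i), applied to $A=\{\xi\in\Dl:\xi_j\in B\}$.

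(iii) By \eqref{q} and \eqref{vol}, the density \eqref{density} is within $O(\eps^\kappa)$ of $|\Dl|^{-1}$ in $L^1(\Dl)$. Under $f_j$, the variable $(x+\Lb)/2\Lb$ has the law $\mathrm{Beta}(j,Q+1-j)$, whose mean is $j/(Q+1)$. Hence
\[
\E_\rho[\pi^T_j]=-\Lb+\frac{2\Lb j}{Q+1}+O(\eps^\kappa L).
\]
If $2j\ne Q+1$, the main term has modulus at least $\Lb/(Q+1)$, so the relative error is $O(\eps^\kappa)$. Finally, suppose that $m^\eps-\pi$ is odd. The map $\phi\mapsto2\pi Q-\phi(-\,\cdot)$ preserves $\rho$ and sends the centers $(\xi_j)$ to $(-\xi_{Q+1-j})$. So the middle center has mean zero.
\end{proof}

\end{document}
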